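# Localization and weak integrality by counting ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowell and Wang proved that if the braid group generates the algebras $\mathrm{End}(X^{\otimes n})$ of a simple object $X$ in a braided fusion category, and these representations can be localized by an $R$-matrix, then $\mathrm{FPdim}(X)^2$ is an integer. We give a short elementary proof, which exhibits $\mathrm{FPdim}(X)^2$ as the ratio of the ranks of two idempotent matrices. We also prove, without computer calculation, their result that the Jones representations are localizable exactly at levels 1, 2 and 4.

## 1. Statements and background

Let $\mathcal C$ be a braided fusion category over $\mathbb C$. We suppress associators and write $X^n=X^{\otimes n}$. The braiding gives algebra homomorphisms $\rho^X_n:\mathbb CB_n\to\mathrm{End}(X^n)$, where $B_n$ is the braid group.

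An *$R$-matrix* on a finite-dimensional space $W$ is an invertible solution $R\in\mathrm{End}(W\otimes W)$ of the braided Yang–Baxter equation. It gives homomorphisms $\rho^R_n:\mathbb CB_n\to \mathrm{End}(W^{\otimes n})$, in which $\sigma_i$ acts by $R$ on factors $i$ and $i+1$. The pair $(W,R)$ is a *localization* of a sequence of braid representations $\rho_n$ if, for all $n\ge2$, there are injective algebra homomorphisms
$$\phi_n:\rho_n(\mathbb CB_n)\to\mathrm{End}(W^{\otimes n})\qquad\text{with}\qquad \phi_n\circ\rho_n=\rho_n^R .$$

The main theorem of Rowell and Wang is the following. It assumes no unitarity.

**Theorem A** ([RW, Theorem 4.5]). *Let $X$ be a simple object of $\mathcal C$. Suppose that*

*(a) $\rho_n^X(\mathbb CB_n)=\mathrm{End}(X^n)$ for all $n\ge2$, and*

*(b) the sequence $(\rho^X_n)$ has a localization.*

*Then $\mathrm{FPdim}(X)^2$ is an integer.*

Their principal application is to the Jones representations.

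**Theorem B** ([RW, Theorem 5.1 and Corollary 5.2]). *Let $\ell\ge3$. The Jones representations at $q=e^{\pm\pi i/\ell}$ are localizable if and only if $\ell\in\{3,4,6\}$. In these cases they are localized by unitary $R$-matrices of sizes $1\times1$, $4\times4$ and $9\times9$, respectively.*

### Previous work

The proof of Theorem A in [RW] has three stages.

1. The Bratteli diagram of the tower $\mathrm{End}(X^n)$ is shown to be eventually periodic, of some period $p$. Its $p$-step inclusion matrices are identified with the primitive blocks of the $p$-th power of the fusion matrix.
2. The convergence theorem for powers of a primitive matrix is applied to the multiplicity vectors of the modules $W^{\otimes n}$. This gives $\mathrm{FPdim}(X)^p\in\mathbb Z$.
3. The exponent is lowered to 2 by Galois theory, using the theorem of Etingof, Nikshych and Ostrik [ENO] that Frobenius–Perron dimensions lie in cyclotomic fields.

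The proof of [RW, Theorem 5.1], which is the case $\ell=6$ of Theorem B, checks by computer that a Jones–Wenzl idempotent vanishes.

Galindo, Hong and Rowell [GHR] extended Theorem A to generalized and quasi-localizations. Lechner [L] treats unitary $R$-matrices with two eigenvalues, which include the unitary localizations of Jones representations. He combines rationality of traces with subfactor theory and Wenzl's classification of positive Markov traces.

Galindo [G] recently proved that every nonzero $X$ with $\mathrm{FPdim}(X)^2\in\mathbb Z$ is localizable. For necessity he cites [RW] and [GHR], and he records that removing hypothesis (a) is still open. We do not address that problem. I know of no earlier proof of Theorem A simpler than the one outlined above.

### What is new

The contribution is the proof of Theorem A in Section 2. It dispenses with all three stages: it has no Bratteli diagrams, periods, limits, cyclotomicity or Galois theory.

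The proof in [RW] uses only that the maps $\phi_n$ respect $f\mapsto f\otimes\mathrm{id}$. We use that they respect all tensor products $f\otimes g$, so that ranks of idempotents multiply. This leads directly to the formula
$$\mathrm{FPdim}(X)^2=\frac{\operatorname{rank}\phi_k(p_{X\otimes X^*})}{\operatorname{rank}\phi_k(p_{\mathbf 1})}.$$
Here $X^k$ is any power containing $X\otimes X^*$, and $p_Y\in\mathrm{End}(X^k)$ is an idempotent with image $Y$.

The ingredients have precedents. Compatibility with tensor products appears in [G, L]. Step 2 below is a version of the familiar fact that $\mathrm{FPdim}$ is the only positive character of a fusion ring [EGNO, Proposition 3.3.6], and we prove it directly. A related $K$-theoretic integrality obstruction for spin chains is used in [EJ].

Section 3 proves Theorem B. Its construction is the classical Potts, or Gaussian, representation (see [J2], [RW, Section 6] and [L]), and no novelty is claimed for it.

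## 2. Proof of Theorem A

Write $d=\mathrm{FPdim}$. We use only its basic properties [EGNO, Section 3.3]: it is additive on direct sums, multiplicative on tensor products, positive on nonzero objects and invariant under duality, and its values are algebraic integers.

Write $Y\le Z$ if $Y$ is nonzero and isomorphic to a direct summand of $Z$. The following lemma is standard and is also needed in [RW]. We include a proof for completeness.

**Lemma.** *There is $k\ge1$ with $\mathbf 1\le X\otimes X^*\le X^k$.*

*Proof.* Let $N$ be the matrix of multiplication by $[X]$ in the Grothendieck ring, in the basis of simple objects. Its transpose is multiplication by $[X^*]$. The ring is commutative because $\mathcal C$ is braided, so $N$ is a real normal matrix, and hence $N^T$ is a polynomial in $N$. Applying this to $[\mathbf 1]$ shows that $[X^*]$ is a linear combination of the $[X^j]$ with $j\geq 0$. So the simple object $X^*$ occurs in some $X^{k-1}$, and $X\otimes X^*\le X^k$. Coevaluation gives $\mathbf 1\le X\otimes X^*$. ∎

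Now let $(W,R)$ be a localization. By (a), $\phi_n$ is defined on all of $\mathrm{End}(X^n)$ for $n\ge 2$. Let $\phi_1$ be the unital map $\mathrm{End}(X)=\mathbb C\to\mathrm{End}(W)$.

**Step 1: ranks add and multiply.** For $f\in\mathrm{End}(X^n)$ and $g\in\mathrm{End}(X^s)$,
$$\phi_{n+s}(f\otimes g)=\phi_n(f)\otimes\phi_s(g).\tag{1}$$
Indeed, if $f$ and $g$ are images of braids, both sides are the image under $\rho^R_{n+s}$ of those two braids placed side by side. The general case follows from (a) by bilinearity.

For $Y\le X^n$, choose $u:Y\to X^n$ and $v:X^n\to Y$ with $vu=\mathrm{id}_Y$. Then $uv$ is a nonzero idempotent. Put
$$r_n(Y)=\operatorname{rank}\phi_n(uv)=\operatorname{Tr}\phi_n(uv).$$
This is a positive integer, because $\phi_n$ is injective. Another choice $u',v'$ gives the same trace, because $uv=(uv')(u'v)$ and $u'v'=(u'v)(uv')$. So $r_n(Y)$ depends only on $n$ and the isomorphism class of $Y$.

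By linearity of the trace, $r_n$ is additive over any direct sum decomposition of $Y$. By (1),
$$r_{n+s}(Y\otimes Z)=r_n(Y)\,r_s(Z)\qquad(Y\le X^n,\ Z\le X^s).\tag{2}$$

**Step 2: normalized rank equals dimension.** Take $k$ as in the Lemma and put $c=r_k(\mathbf 1)$. Consider the objects $Y$ with $Y\le X^{kn}$ for some $n\geq1$. They are closed under tensor products and nonzero summands. For such an object define
$$h(Y)=\frac{r_{kn}(Y)}{c^{\,n}\,d(Y)}>0 .$$
This does not depend on $n$, since (2) with $Z=\mathbf 1\le X^k$ gives $r_{k(n+1)}(Y)=c\,r_{kn}(Y)$.

If $Y=\bigoplus_iY_i$ with the $Y_i$ simple, additivity gives
$$h(Y)=\sum_i\frac{d(Y_i)}{d(Y)}\,h(Y_i),$$
which is a weighted average. There are only finitely many simple objects up to isomorphism, so $h$ attains a maximum $M$ and a minimum $\mu>0$.

By (2), $h(Y\otimes Y)=h(Y)^2$. Hence $M^2\le M$ and $\mu^2\ge\mu$. This forces $1\le\mu\le M\le1$, so $h$ is identically $1$.

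**Step 3: conclusion.** Taking $Y=X\otimes X^*\le X^k$ gives
$$d(X)^2=d(X\otimes X^*)=\frac{r_k(X\otimes X^*)}{r_k(\mathbf 1)}\in\mathbb Q .$$
A rational algebraic integer is an integer. This proves Theorem A. ∎

**Example.** For the Fibonacci object, $X\otimes X\cong\mathbf 1\oplus X$. A localization would give positive integers $c=r_2(\mathbf 1)$ and $b=r_2(X)$ with
$$b^2=r_4(X\otimes X)=r_4(\mathbf 1\otimes \mathbf 1)+r_4(X\otimes\mathbf 1)=c^2+bc .$$
Then $b/c$ would be the golden ratio, which is impossible.

The proof also determines all the multiplicities. These are found up to proportionality in [RW, Remark 4.7], and the same formula holds for the localizations constructed in [G].

**Corollary.** *Under the hypotheses of Theorem A, let $m=\dim W$. For each simple $Y\le X^n$, the module $\mathrm{Hom}(Y,X^n)$ occurs in $W^{\otimes n}$ with multiplicity $(m/d(X))^n\,d(Y)$. Moreover, $d(X)^2$ divides $m^2$.*

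*Proof.* An idempotent with image $Y$ has rank one on $\mathrm{Hom}(Y,X^n)$ and annihilates the other simple $\mathrm{End}(X^n)$-modules. So the multiplicity is $r_n(Y)$. From $h(X^k)=1$ we get $c=(m/d(X))^k$. From (2) and $h(Y^k)=1$ we get $r_n(Y)^k=c^n d(Y)^k$. Taking positive $k$-th roots gives the formula. Finally, the rational number $m^2/d(X)^2$ has $k$-th power $c^2\in\mathbb Z$, so it is an integer. ∎

## 3. Proof of Theorem B

### The Jones representations

We recall the standard definitions [J1, GHJ]. Put $\delta=q+q^{-1}=2\cos(\pi/\ell)$. The Temperley–Lieb algebra $TL_n$ is the unital algebra generated by $e_1,\dots,e_{n-1}$, subject to
$$e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=\delta^{-2}e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\ge2).$$
The *Markov trace* is the unique trace on $\bigcup_nTL_n$ such that
$$\operatorname{tr}(1)=1,\qquad \operatorname{tr}(xe_n)=\delta^{-2}\operatorname{tr}(x)\quad(x\in TL_n).$$
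Let $I_n=\{x\in TL_n:\operatorname{tr}(xy)=0\text{ for all }y\in TL_n\}$. The Jones representation is the surjective homomorphism
$$\mathbb CB_n\to TL_n/I_n,\qquad \sigma_i\mapsto(1+q^2)e_i-1 .$$

As in [RW], we use its standard categorical description [T, Chapter XII]. The braided fusion category $SU(2)_{\ell-2}$ has a simple object $X$ with $d(X)=\delta$ and $\mathrm{End}(X^n)\cong TL_n/I_n$. Under this isomorphism the braiding, or the reverse braiding according to the sign in $q$, gives the Jones representation with every $\sigma_i$ multiplied by one fixed nonzero scalar. This scalar does not affect localizability, because $R$ can be rescaled.

### Necessity

If a localization exists, then $4\cos^2(\pi/\ell)$ is an integer by Theorem A. It lies in $[1,4)$, so it is $1$, $2$ or $3$. Thus $\ell$ is $3$, $4$ or $6$.

### Sufficiency

Let $m=\delta^2\in\{1,2,3\}$ and $\omega=e^{2\pi i/m}$. Let $W$ have an orthonormal basis $(w_a)_{a\in\mathbb Z/m}$. Define
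$$U(w_a\otimes w_b)=\omega^a\,w_a\otimes w_{b+1},\qquad E=\frac1m\sum_{j=0}^{m-1}U^j,\qquad R=(1+q^2)E-1 .$$
Since $U$ is unitary and $U^m=1$, the operator $E$ is the orthogonal projection onto the fixed space of $U$. Hence $R=q^2E-(1-E)$ is unitary. A subscript $i$ will mean that an operator acts on factors $i$ and $i+1$.

*The relations.* We have $U_{i+1}U_i=\omega\,U_iU_{i+1}$. So for $0<j<m$, the operator $U_{i\pm1}^j$ maps the fixed space of $U_i$ into a different eigenspace of $U_i$. Therefore $E_iU_{i\pm1}^jE_i=0$, and
$$E_iE_{i\pm1}E_i=E_i/m.$$
The other two relations are clear. Thus $e_i\mapsto E_i$ defines a representation $\pi_n:TL_n\to\mathrm{End}(W^{\otimes n})$.

*The trace.* Let $\tau$ be the normalized matrix trace. For $x\in\mathrm{End}(W^{\otimes n})$ and $0<j<m$, the operator $(x\otimes1)U_n^j$ shifts the last index by $j$, so its diagonal is zero. Hence $\tau((x\otimes 1)E_n)=\tau(x)/m$. By uniqueness of the Markov trace, $\tau\circ\pi_n=\operatorname{tr}$.

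*The kernel.* If $\pi_n(x)=0$, then $\operatorname{tr}(xy)=\tau(\pi_n(x)\pi_n(y))=0$ for all $y$, so $x\in I_n$. Conversely, let $x\in I_n$. Since the $E_i$ are self-adjoint, $\pi_n(x)^*=\pi_n(y)$ for some $y$. Then
$$\tau(\pi_n(x)\pi_n(x)^*)=\operatorname{tr}(xy)=0,$$
so $\pi_n(x)=0$.

Thus $\pi_n$ induces an injection $TL_n/I_n\to\mathrm{End}(W^{\otimes n})$ that takes the image of $\sigma_i$ to $R_i$. The case $n=3$ shows that $R$ satisfies the Yang–Baxter equation, and $(W,R)$ is the required localization. ∎

**Remark.** The same argument covers the particular $9\times9$ matrix printed in [RW]. Take $m=3$ and $q=e^{-\pi i/6}$, and use instead
$$U(w_a\otimes w_b)=\omega^{a-b-1}\,w_{a+1}\otimes w_{b+1}.$$
This unitary has order 3, shifts the last index, and satisfies $U_{i+1}U_i=\omega^2U_iU_{i+1}$. The proof therefore applies unchanged, and gives
$$R(w_a\otimes w_b)=\frac{i}{\sqrt3}\Bigl(\omega\,w_a\otimes w_b+\omega^{a-b+1}\,w_{a+1}\otimes w_{b+1}+\omega^{2(a-b)}\,w_{a+2}\otimes w_{b+2}\Bigr).$$
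In the lexicographically ordered basis, this is the matrix in the proof of [RW, Theorem 5.1]. By the Corollary, every localization at $\ell=6$ has $3\mid\dim W$, so no smaller matrix is possible.
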